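\documentclass[amsfonts,amsmath,amssymb,nofootinbib,prd,aps]{revtex4}

\begin{document}

\title{Polymer scalar field in spherical symmetry:\\ the propagator and
Lorentz invariance beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gambini, Pullin and Rastgoo computed the propagator of a polymerized
scalar field on a radial lattice in formal second order perturbation
theory. We determine it, with rigorous error bounds, in the true ground
state of the full polymer Hamiltonian. The result holds for any smooth
periodic polymerization with one non-degenerate minimum per period, in
every superselection sector, for small polymerization parameter $\beta$
and up to exponentially many sites in $1/\beta^2$. In both imaginary and
real time the propagator is that of a massless relativistic field with a
renormalized speed $v$, up to lattice and finite size corrections that we
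bound. For the sine polymerization of the momentum we find
$v^2=1-4\beta^2/\pi+(4/3-16/\pi^2)\beta^4+O(\beta^6)$, so the effect is
larger than previously thought unless the Hamiltonian is normal ordered.
We also show that a polymerization with two harmonics can be tuned so that
$v=1$ at finite $\beta$. The leading Lorentz violation then cancels to
all orders.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{gpr} (GPR from now on) Gambini, Pullin and Rastgoo studied a
massless scalar field in spherically symmetric loop quantum gravity. After
fixing the state of the geometry and rescaling the field by the radius,
they arrived at a chain of $N$ links of length $\epsilon$, which they
polymerized with a parameter $\beta$. Working to second order with normal
ordered vertices, they found a squared speed of light $1+\alpha_2\beta^4$.
They did not evaluate $\alpha_2$ or estimate the omitted terms. They also
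noted that other polymerizations postpone the correction to higher powers
of $\beta$. Such a calculation leaves open whether the actual ground state
has a relativistic propagator. The polymer Hamiltonian does not act on
Fock space, and the free theory has a gap of only order $1/N$ in lattice
units.

We take the Hamiltonian of their section III\,C, with a general
polymerization and in units with $\epsilon=1$,
\begin{equation}\label{H}
H=\sum_{j=1}^{N-1}\frac{F(\beta P(j))}{\beta^2}
+\frac12\sum_{j=0}^{N-1}\left(\phi(j+1)-\phi(j)\right)^2,
\qquad \phi(0)=\phi(N)=0 .
\end{equation}
The function $F$ is smooth, even and of period $\Lambda$. It has $F(0)=0$
and $F''(0)=1$, and is positive away from the multiples of $\Lambda$. We
write $f_n=F^{(n)}(0)$. The standard choice is $F(x)=\frac12\sin^2x$. The
polymer Hilbert space splits into invariant sectors
$\phi(j)\in\alpha(j)+(2\pi\beta/\Lambda)\mathbb Z$, with arbitrary real
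offsets $\alpha(j)$, and we work in any one of them.

The modes are $\phi_k=\sqrt{2/N}\sum_j\sin(kj)\phi(j)$, with $k=\pi n/N$
and $1\le n<N$, and the free frequencies are $\hat k=2|\sin(k/2)|$. Let
$E$ be the ground state energy. Let $R(z)$ equal $(H-E-z)^{-1}$ on the
complement of the ground state and zero on it. The connected Euclidean and
Feynman propagators are
\begin{equation}\label{defs}
G_{kk'}(\omega)=\langle\phi_kR(i\omega)\phi_{k'}\rangle
+\langle\phi_{k'}R(-i\omega)\phi_k\rangle,\qquad
D_k(t)=\langle\phi_ke^{-i(H-E)|t|}\phi_k\rangle-\langle\phi_k\rangle^2 .
\end{equation}
We put $q=(k,\omega)$, $q'=(k',\omega)$ and
\begin{equation}
{\cal E}(q)=\beta^4|q|^2\ln(2+1/|q|)+\beta^2N^{-1/2}.
\end{equation}

\medskip\noindent{\bf Theorem.} {\em There are positive constants
$\beta_0,\gamma,A$ and a function $v(\beta)$, depending only on $F$, such
that the following holds for $0<\beta<\beta_0$ and
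$2\le N\le e^{\gamma/\beta^2}$. In every sector the ground state of
(\ref{H}) is unique. For all modes, all real $|\omega|\le4$ and all real
$t$,}
\begin{align}
\left|G_{kk'}(\omega)-\frac{v^2\,\delta_{kk'}}{\omega^2+v^2\hat k^2}\right|
&\le\frac{A\,{\cal E}(q)}{|q|\,|q'|},\label{mainG}\\
\left|D_k(t)-\frac{v}{2\hat k}\,e^{-iv\hat k|t|}\right|
&\le\frac{A}{k}\left[\beta^4k+(1+k|t|)^2\,{\cal E}(k,0)\right].\label{mainD}
\end{align}
{\em The function $v^2$ has an asymptotic expansion to all orders in
$\beta^2$, which begins}
\begin{equation}\label{mainv}
v^2=1+\frac{f_4}{\pi}\beta^2
+\left(\frac{f_6-3f_4^2}{2\pi^2}+\frac{f_4^2}{12}\right)\beta^4+O(\beta^6).
\end{equation}

We draw three consequences. First, the sine polymerization changes the
speed of light at order $\beta^2$. The $\beta^4$ law of GPR belongs to the
normal ordered Hamiltonian, for which $\alpha_2=4/3-16/\pi^2$. Second, the
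family of polymerizations proposed by GPR contains, for each small
$\beta$, one with $v=1$. Third, the same results hold if one polymerizes
the gradient of the field, and no mass is generated.

Several lines of work are close to this one. Hossain, Husain and Seahra
\cite{hhs} polymerize each Fourier mode separately, so that their modes do
not interact. Whether lattice violations of Lorentz invariance stay small
was debated in \cite{grp,polchinski}, following Collins et al.\
\cite{collins}. For the sine polymerization (\ref{H}) is a Josephson
junction chain. There a linear mode is expected from Haldane's theory
\cite{haldane}, and the first order frequency shift is familiar
\cite{kerr}. Luttinger liquid behavior has been proved for weakly
interacting fermions \cite{bm}. Gaussian scaling limits are known for the
classical discrete Gaussian model, at high temperature \cite{bpr} and
recently throughout the rough phase \cite{openai}. Those limits have no
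restriction on the volume, but they concern models with a symmetry
exchanging the two axes, which fixes the speed. We do not know of an
earlier non-perturbative estimate for the propagator of (\ref{H}).

Our tools also have a history. We use Agmon's weights \cite{agmon}, and
semiclassical problems in high dimension were studied in \cite{sjostrand}.
Treating a convex gradient field as a homogenization problem is the idea
of Naddaf and Spencer \cite{ns}, based on \cite{hs}. Rates of convergence
from Neumann series, $L^p$ bounds and variance inequalities were developed
in \cite{cs,go}; see also \cite{later}. We adapt that strategy to a
dynamics that relaxes at the same rate on all scales.

Section II compares the ground state with that of a convex chain. Section
III estimates the propagators. Section IV computes $v$ and derives the
consequences for Lorentz invariance. A discussion follows, and an appendix
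collects the assumptions and the standard results we use. Throughout, $A$
denotes constants that depend only on $F$ and may change from line to
line, and $\beta$ is small.

\section{The vacuum of the polymerized theory}\label{vacuum}

We will show that the low lying states stay in a single well of the
potential at every site, even when the number of sites is exponentially
large.

Let $\chi$ be a smooth even function with values in $[0,1]$, equal to one
on $[-1,1]$ and to zero outside $[-2,2]$. For $0<a<\Lambda/4$ define
\begin{equation}
u(P)=\chi(\beta P/a)\left[\beta^{-2}F(\beta P)-P^2/2\right].
\end{equation}
Since $F(x)-x^2/2=O(x^4)$, we can fix $a$, independently of $\beta$, so
small that
\begin{equation}\label{ubounds}
|u''(P)|\le\frac{1}{2\kappa},\qquad |u''(P)|\le A\beta^2P^2,\qquad
|u'''(P)|\le A\beta^2|P| .
\end{equation}
Here $\kappa\ge1$ is a numerical constant specified in (\ref{riesz})
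below. Let $\tilde H$ be the operator on $L^2(\mathbb R^{N-1})$ obtained
from $H$ by replacing $\beta^{-2}F(\beta P)$ with the convex potential
$P^2/2+u(P)$. Tildes will refer to this theory.

In the momentum representation $\phi(j)=i\partial_j$, and both
Hamiltonians have the form
$-\frac12\partial\cdot L\partial+\sum_jV(P(j))$. The matrix $L$ is the
Dirichlet lattice Laplacian, with $L_{jj}=2$ and $4/N^2\le L\le4$. The
operator $H$ acts on the cube $|\beta P(j)|\le\Lambda/2$, with
quasi-periodic boundary conditions determined by the sector. The two
operators coincide where all $|\beta P(j)|\le a$. Both have discrete
spectrum, and a product trial state shows that $0\le E,\tilde E\le AN$. In
the variables $L^{-1/2}P$ the potential of $\tilde H$ has Hessian at least
$L/2$. By the Brascamp--Lieb theorem (see the appendix), $\tilde H$ has a
unique ground state $\tilde\Omega$ and a gap of at least $1/N$.

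Let $h=H-E$ and $\tilde h=\tilde H-\tilde E$. The next two estimates hold
for both, with the corresponding $V$, and we write them for $h$. The first
is a local energy inequality with a constant independent of $N$,
\begin{equation}\label{local}
h\ge V(P(j))-A .
\end{equation}
To prove it, note that $H-V(P(j))$ commutes with $\phi(j)$. Let $H'(y)$ be
its restriction to $\phi(j)=y$, an operator on the other sites. Take any
normalized state $\Psi$ of those sites, and a fixed smooth real normalized
function $g$ supported in $[-1,1]$. In the state
$\Psi\otimes e^{-iyP(j)}g(P(j))$ the field $\phi(j)$ has mean $y$ and
variance $\|g'\|^2$. Its energy is therefore
$\langle\Psi,H'(y)\Psi\rangle+\|g'\|^2+\langle g,Vg\rangle$. Hence
$H'(y)\ge E-A$ for every $y$, which is (\ref{local}).

For the second estimate, choose $m>0$ such that $V\ge m/\beta^2$ when
$|\beta P|\ge a/4$. Let $w$ be the function of $|P(j)|$ that vanishes for
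$|\beta P(j)|\le a/4$, grows with slope $\sqrt{m/2}/\beta$ until
$|\beta P(j)|=a/2$, and is constant afterwards. Its maximum is a positive
constant times $\beta^{-2}$. Suppose that $(h-z)\Psi=\Phi$ with
${\rm Re}\,z\le1$. Integration by parts gives
\begin{equation}\label{ims}
\left\langle e^w\Psi,\left(h-{\rm Re}\,z-w'^2\right)e^w\Psi\right\rangle
={\rm Re}\,\langle e^w\Psi,e^w\Phi\rangle .
\end{equation}
By (\ref{local}), the operator in parentheses is bounded below by a
function that exceeds $1$ where $w>0$ and exceeds $-A$ elsewhere. It
follows that $\|e^w\Psi\|\le A(\|\Psi\|+\|e^w\Phi\|)$. Inserting this in
(\ref{ims}) bounds the energy of $e^w\Psi$, and hence its gradient. Thus
\begin{equation}\label{agmon}
\|e^w\Psi\|+\|e^w\partial\Psi\|\le
A(N/\beta)^A\left(\|\Psi\|+\|e^w\Phi\|\right).
\end{equation}

We write $O(\eta)$ for a number, or a vector, of size at most
$A(N/\beta)^Ae^{-1/(A\beta^2)}$. For $N\le e^{\gamma/\beta^2}$ with
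$\gamma$ small enough, each of the finitely many such terms below is
smaller than $\beta^4/N^2$. This is the only use of the restriction on
$N$.

Let $B$ be the region where $|\beta P(j)|\ge a/2$ for some $j$, and let
$J=\prod_j\chi(2\beta P(j)/a)$. Then $J=1$ outside $B$, and any function
multiplied by $J$ is a state of both theories, on which $H$ and $\tilde H$
agree. Let $\Psi$ be a normalized eigenfunction of $h$ or $\tilde h$ with
eigenvalue at most $1$. Summing (\ref{agmon}) over $j$ shows that $\Psi$
and its gradient are $O(\eta)$ on $B$. Therefore
\begin{equation}
J\Psi=\Psi+O(\eta),\qquad [H,J]\Psi=O(\eta).
\end{equation}
Using each ground state as a trial state for the other theory gives
$E-\tilde E=O(\eta)$. If $\Psi$ is an eigenfunction of $h$ with eigenvalue
at most $1/(2N)$, the gap of $\tilde h$ forces $J\Psi$ to be within
$O(\eta)$ of a multiple of $\tilde\Omega$. Two orthonormal functions
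cannot both have this property. So $H$ has a unique ground state $\Omega$
and a gap of at least $1/(2N)$.

With a suitable phase, $J\Omega-\tilde\Omega$ and
$\tilde H(J\Omega-\tilde\Omega)$ are both $O(\eta)$. The gradient of
$J\Omega-\tilde\Omega$ is then $O(\eta)$ as well, and so
\begin{equation}
\phi_k\Omega=J\phi_k\tilde\Omega+O(\eta).
\end{equation}
By parity $\phi_k\tilde\Omega$ is orthogonal to $\tilde\Omega$, and hence
$\langle\Omega,\phi_k\Omega\rangle=O(\eta)$.

Now let $\tilde\Psi=\tilde R(i\omega)\phi_k\tilde\Omega$, whose norm is at
most $N\|\phi_k\tilde\Omega\|$. Apply (\ref{agmon}) first to
$\tilde\Omega$, and then to $\tilde\Psi$ with $\Phi=\phi_k\tilde\Omega$.
This shows that $\tilde\Psi$ and its gradient are $O(\eta)$ on $B$.
Consequently $(h-i\omega)J\tilde\Psi=\phi_k\Omega+O(\eta)$. We apply
$R(i\omega)$, whose norm is at most $2N$, and pair with $\phi_{k'}\Omega$.
The conclusion, uniformly in real $\omega$ and in the sector, is
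\begin{equation}\label{compare}
G_{kk'}(\omega)=\tilde G_{kk'}(\omega)+O(\eta),\qquad
D_k(0)=\tilde D_k(0)+O(\eta).
\end{equation}

\section{Low energy propagators}

\subsection{A stochastic representation}

We now study the convex chain, for which no restriction on $N$ is needed.
Consider the Euclidean torus $X=\mathbb Z_M\times(\mathbb R/\Theta\mathbb
Z)$, with $M$ a multiple of $2N$ and $\Theta\ge1$. Its volume is
${\cal V}=M\Theta$, its points are $x=(j,\tau)$ and its plane waves are
$e_q=e^{i(kj+\omega\tau)}$. Let $L^{\rm p}$ be the periodic Laplacian on
$\mathbb Z_M$. Let $L^{\rm D}$ be the same matrix with the rows and
columns at multiples of $N$ set to zero. At frequency $\omega$ define
\begin{equation}
C=\frac{L^{\rm p}}{\omega^2+L^{\rm p}},\qquad
C^{\rm D}=\frac{L^{\rm D}}{\omega^2+L^{\rm D}},
\end{equation}
with $0/0=0$. The symbol of $C$ is $C(q)=\hat k^2/(\omega^2+\hat k^2)$. By
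the Feynman--Kac formula, $M/N$ independent copies of $\tilde H$ at
temperature $1/\Theta$ are described by the Gaussian measure of covariance
$C^{\rm D}$ weighted with $\exp(-\int_Xu(P))$.

Let $|\cdot|_p$ be the $L^p$ norm on $X$ for the normalized measure. The
operators $C$ and $C^{\rm D}$ have norm at most $1$ for $p=2$. They are
bounded for every $1<p<\infty$, uniformly in $M$, $N$ and $\Theta$. We fix
$\kappa$ so that
\begin{equation}\label{riesz}
|Cg|_p,\ |C^{\rm D}g|_p\le\kappa|g|_p\qquad(6/5\le p\le6).
\end{equation}
We recall the martingale proof of this bound \cite{bb}. Let $Y_s$ be the
stationary Markov process on $X$ with generator
$\partial_\tau^2-L^{\rm p}$, and $S_s$ its semigroup. Let $Z$ be the final
value of the purely discontinuous part of the martingale
$(S_{s_0-s}g)(Y_s)$, $0\le s\le s_0$. That part has smaller quadratic
variation than the whole. The Burkholder--Davis--Gundy inequalities
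therefore bound the $L^p$ norm of $Z$ by a constant times $|g|_p$. The
covariance of $Z$ with $g'(Y_{s_0})$ is
$2\int_0^{s_0}\langle S_sg',L^{\rm p}S_sg\rangle ds$, which tends to
$\langle g',Cg\rangle$ as $s_0\to\infty$. Duality gives the bound for $C$.
On each block, $C^{\rm D}$ is the operator $C$ for $M=2N$ restricted to
odd functions, so it obeys the same bound.

Introduce an auxiliary time $s$, as in stochastic quantization
\cite{stoch}, and a unit white noise $W$ on $\mathbb R\times X$. We
consider fields $g(s,x)$ that are functions of the noise and are
stationary in $s$. Their norms are
$\|g\|_p=(\mathbb E|g(0)|_p^p)^{1/p}$, and $\langle\cdot,\cdot\rangle$ is
the inner product for $p=2$. Define
\begin{equation}
\xi(s)=\sqrt2\int_{-\infty}^se^{s'-s}C^{1/2}W(s')\,ds',\qquad
(Kg)(s)=\int_0^\infty e^{-s'}Cg(s-s')\,ds' .
\end{equation}
The bounds on $C$ carry over to $K$ by Minkowski's inequality. By
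(\ref{ubounds}) the equation
\begin{equation}\label{fixed}
r=\xi-Ku'(r)
\end{equation}
is a contraction of ratio $1/2$ for $6/5\le p\le6$. Its solution satisfies
$\|r\|_6\le2\|\xi\|_6\le A$, because
$\mathbb E\xi^2\le\Theta^{-1}\sum_\omega4/(4+\omega^2)$. We set
\begin{equation}
b=u''(r),\qquad {\sf T}=b(1+Kb)^{-1}=(1+bK)^{-1}b .
\end{equation}
Both inverses are given by Neumann series and have norm at most $2$. A
superscript D will denote the same objects built with $C^{\rm D}$ and the
same noise.

Add a source term $C^{\rm D}\rho$ to the equation for $r^{\rm D}$. The
solution is then the stationary solution of the Langevin equation
\begin{equation}
\partial_sr=-r-C^{\rm D}u'(r)+C^{\rm D}\rho+(2C^{\rm D})^{1/2}W .
\end{equation}
Its law at fixed $s$ is the Feynman--Kac measure weighted with
$\exp\int\rho P$. For a finite rank truncation of $C^{\rm D}$ this is the
usual statement about reversible diffusions. When the truncation is
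removed the solutions converge by the contraction property, and the
measures converge because $u$ is bounded and Lipschitz. Differentiating
the mean at $\rho=0$ gives the covariance of $P$,
\begin{equation}\label{response}
\mathbb E\,(1+K^{\rm D}b^{\rm D})^{-1}C^{\rm D}
=C^{\rm D}-C^{\rm D}\,(\mathbb E{\sf T}^{\rm D})\,C^{\rm D},
\end{equation}
where the operators act on deterministic functions of $x$.

We also need to know that the fluctuations of the periodic system are no
larger than those of white noise. Let a hat denote Fourier coefficients on
$X$, taken with the normalized measure. We claim that for all momenta $p$
and $q$
\begin{equation}\label{variance}
{\rm Var}\,\widehat{u'(r)}(s,p)\le\frac{A}{\cal V},\qquad
{\rm Var}\,\widehat{{\sf T}e_q}(s,p),\ \
{\rm Var}\,\widehat{{\sf T}^*e_q}(s,p)\le\frac{A\beta^4}{\cal V}.
\end{equation}
Vary $W$ in a direction of unit norm in $L^2(\mathbb R\times X)$. By the
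Schwarz inequality $|\delta\xi(s)|_2\le{\cal V}^{-1/2}$ for all $s$. Then
(\ref{fixed}) gives $|\delta r(s)|_2\le2{\cal V}^{-1/2}$, and the Gaussian
Poincar\'e inequality gives the first bound. For the second, the field
$\psi=(1+Kb)^{-1}e_q$ satisfies $|\psi(s)|_6\le2$ for every realization,
and
\begin{equation}
\delta({\sf T}e_q)=(1+bK)^{-1}(\delta b\,\psi),\qquad
|\delta b(s)\,\psi(s)|_{6/5}\le A\beta^2{\cal V}^{-1/2}|r(s)|_6 .
\end{equation}
The inequality follows from (\ref{ubounds}) and H\"older's inequality.
Summing the Neumann series in $L^{6/5}$ we get
\begin{equation}
|\delta({\sf T}e_q)(0)|_{6/5}\le A\beta^2{\cal V}^{-1/2}
\int|r(-s)|_6\,\mu(ds),\qquad
\mu=\sum_{n\ge0}2^{-n}\left(e^{-s}1_{s\ge0}\,ds\right)^{*n}.
\end{equation}
The measure $\mu$ has mass $2$, so the mean square of the right side is at
most $A\beta^4/{\cal V}$. The Poincar\'e inequality again applies. For
${\sf T}^*$ one replaces $K$ by its adjoint, which reverses the direction
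of $s$. All these differentiations can be carried out on the iterates of
(\ref{fixed}) and on partial sums of the series, with uniform bounds.

\subsection{The self-energy at small momenta}

Translation invariance implies $\mathbb E{\sf T}e_q={\cal T}(q)e_q$ for a
number ${\cal T}(q)$. Let ${\cal P}$ be the orthogonal projection on the
constant deterministic field $1$. Since $K{\cal P}=0$, we can write
\begin{equation}
e_q^{-1}Ke_q=K+\Delta+C(q){\cal P},\qquad
\Delta=(e_q^{-1}Ke_q-K)(1-{\cal P}),
\end{equation}
and $K+\Delta$ has norm at most $1$ for $p=2$. Let
${\sf T}_\Delta=b(1+(K+\Delta)b)^{-1}$. Summing over insertions of the
rank one term gives
\begin{equation}\label{dyson}
{\cal T}(q)=\frac{\Pi(q)}{1+C(q)\Pi(q)},\qquad
\Pi(q)=\langle1,{\sf T}_\Delta1\rangle,\qquad
|\Pi(q)|\le2\|b\|_2\le A\beta^2 .
\end{equation}
Put $f={\sf T}1$, $f^*={\sf T}^*1$ and $\Pi=\Pi(0)=\langle1,f\rangle$,
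which is real. The resolvent identity, used twice, gives
\begin{equation}\label{second}
\Pi(q)-\Pi=-\langle f^*,\Delta f\rangle
+\langle\Delta^*f^*,{\sf T}_\Delta\,\Delta f\rangle .
\end{equation}
The operator $\Delta$ removes the mean, averages over the past in $s$, and
multiplies the Fourier coefficient at $p$ by $C(p+q)-C(p)$. So
(\ref{variance}) bounds the last term of (\ref{second}) by
$A\beta^4{\cal V}^{-1}\sum_p|C(p+q)-C(p)|^2$. The first term is given by
\begin{equation}
\langle f^*,\Delta f\rangle=\sum_p\left[C(p+q)-C(p)\right]\nu(p),\qquad
\nu(p)=\int_0^\infty e^{-s}\,
{\rm Cov}\left(\widehat{f^*}(0,p),\widehat f(-s,p)\right)ds .
\end{equation}
Here $|\nu(p)|\le A\beta^4/{\cal V}$, and $\nu$ is even because of the
symmetry $x\to-x$. We may therefore symmetrize in $q$, obtaining
\begin{equation}\label{sum}
|\Pi(q)-\Pi|\le\frac{A\beta^4}{\cal V}\sum_p
\Big(|C(p+q)+C(p-q)-2C(p)|+|C(p+q)-C(p)|^2\Big).
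\end{equation}

The summand is bounded, is continuous except at three points, and decays
as the inverse square of the frequency. As $M,\Theta\to\infty$ the sum
therefore tends to an integral over the cylinder of momenta. For
$|q|\le1/4$ we split this integral in three. The region $|p|\le2|q|$
contributes $O(|q|^2)$. For $2|q|\le|p|\le1$ the $n$th derivatives of $C$
are $O(|p|^{-n})$, so the integrand is $O(|q|^2/|p|^2)$. For $|p|\ge1$ it
is $O(|q|^2/(1+\omega_p^2))$. For $|q|\ge1/4$ the integral is bounded,
since $C$ is integrable. Hence
\begin{equation}\label{rate}
\limsup_{M,\Theta\to\infty}|\Pi(q)-\Pi|\le A\beta^4\ell(q),\qquad
\ell(q)=\min\left\{1,|q|^2\ln(2+1/|q|)\right\}.
\end{equation}
The same holds if $q$ is approached through the allowed momenta.

\subsection{Restoring the boundaries}

The matrix $L^{\rm p}-L^{\rm D}$ has rank at most $2M/N$. At each
$\omega\ne0$ the same is true of $C-C^{\rm D}$, by the resolvent identity.
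At $\omega=0$ the difference is that of the projections on the two
kernels, and again has rank at most $2M/N$. Both operators lie between $0$
and $4/(4+\omega^2)$, so the trace norm of $C-C^{\rm D}$ is at most
$A{\cal V}/N$. Using the Powers--St\o rmer inequality for the square
roots, we obtain for the Hilbert--Schmidt norms
\begin{equation}\label{hs}
\|C-C^{\rm D}\|_{\rm HS}^2+\|C^{1/2}-(C^{\rm D})^{1/2}\|_{\rm HS}^2
\le A{\cal V}/N .
\end{equation}
In particular $\|\xi-\xi^{\rm D}\|_2^2\le A/N$.

By translation invariance, distinct Fourier coefficients of $u'(r)$ are
uncorrelated, and so are those of ${\sf T}e_q$. The mean of $u'(r)$
vanishes by the symmetry $W\to-W$. Thus (\ref{variance}) and (\ref{hs})
give
\begin{equation}\label{kdiff}
\|(K-K^{\rm D})u'(r)\|_2\le AN^{-1/2},\qquad
\|(K-K^{\rm D})({\sf T}e_q-\mathbb E{\sf T}e_q)\|_2\le A\beta^2N^{-1/2}.
\end{equation}
Subtracting the two versions of (\ref{fixed}),
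\begin{equation}
r^{\rm D}-r=\xi^{\rm D}-\xi-K^{\rm D}\left(u'(r^{\rm D})-u'(r)\right)
+(K-K^{\rm D})u'(r).
\end{equation}
It follows that $\|r^{\rm D}-r\|_2\le AN^{-1/2}$. By (\ref{ubounds}) and
H\"older's inequality, $\|b^{\rm D}-b\|_{3/2}\le A\beta^2N^{-1/2}$.

Now take $e=\sqrt2\sin(kj)e^{i\omega\tau}$, with $k$ a mode of the chain.
It is an eigenfunction of both $C$ and $C^{\rm D}$, with eigenvalue
$C(q)$. Spatial reflection gives $\mathbb E{\sf T}e={\cal T}(q)e$, so this
mean is annihilated by $K-K^{\rm D}$. We use the identity
\begin{equation}
({\sf T}^{\rm D}-{\sf T})e=(1+b^{\rm D}K^{\rm D})^{-1}
\left[(b^{\rm D}-b)(1+Kb)^{-1}e+b^{\rm D}(K-K^{\rm D}){\sf T}e\right].
\end{equation}
We bound the first term in the bracket with H\"older exponents $(3/2,6)$,
and the second with exponents $(3,2)$ and (\ref{kdiff}). This gives
$\|({\sf T}^{\rm D}-{\sf T})e\|_{6/5}\le A\beta^2N^{-1/2}$. Up to a sign,
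$\mathbb E{\sf T}^{\rm D}e$ is the same function on every block. The
matrix elements of $\mathbb E{\sf T}^{\rm D}$ between normalized modes of
a single chain are therefore
\begin{equation}\label{tmatrix}
{\cal T}_{kk'}(\omega)=\delta_{kk'}{\cal T}(q)+O(\beta^2N^{-1/2}).
\end{equation}

Let $M,\Theta\to\infty$, with $M$ running through factorials, along a
subsequence on which $\Pi$ converges. Define
\begin{equation}
v^2=1+\lim\Pi .
\end{equation}
This definition does not involve $N$. For fixed $N$, the thermal
covariance (\ref{response}) converges to the Euclidean propagator
$\tilde G^P$ of the momentum in the ground state. The commutation
relations give $\tilde hP_k\tilde\Omega=i\hat k^2\phi_k\tilde\Omega$ and
$2\langle P_k\tilde hP_{k'}\rangle=\hat k^2\delta_{kk'}$. Consequently
$\hat k^2\hat k'^2\tilde G_{kk'}=\hat k^2\delta_{kk'}-\omega^2\tilde
G^P_{kk'}$, and (\ref{response}) becomes
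\begin{equation}
\tilde G_{kk'}(\omega)=\frac{\delta_{kk'}}{\omega^2+\hat k^2}
+\frac{\omega^2\,{\cal T}_{kk'}(\omega)}
{(\omega^2+\hat k^2)(\omega^2+\hat k'^2)} .
\end{equation}
Substituting (\ref{dyson}), (\ref{rate}) and (\ref{tmatrix}), we find for
all $N$ and all real $\omega$
\begin{equation}\label{convexG}
\left|\tilde G_{kk'}(\omega)
-\frac{v^2\,\delta_{kk'}}{\omega^2+v^2\hat k^2}\right|
\le A\,\frac{\beta^4\ell(q)+\beta^2N^{-1/2}}{|q|\,|q'|}.
\end{equation}
In particular, with $k=\pi/N$,
\begin{equation}\label{vlimit}
\frac{v^2}{1+v^2}=\lim_{N\to\infty}\hat k^2\,\tilde G_{kk}(\hat k),
\end{equation}
so $v$ does not depend on the subsequence. Equations (\ref{compare}) and
(\ref{convexG}) prove (\ref{mainG}).

\subsection{The Feynman propagator}

We pass to real time by showing that the spectral measure of $\phi_k$ is
concentrated at one energy. Measure excitation energies $x$ in units of
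$v\hat k$, and put $y=\omega^2/(v\hat k)^2$, $\theta=v\hat k|t|$ and
$g_y(x)=1/(y+x^2)$. By the spectral theorem there is a positive measure
$\sigma$ on $(0,\infty)$ with
\begin{equation}
G_{kk}(\omega)=\frac{1}{\hat k^2}\int g_y\,d\sigma,\qquad
D_k(t)=\frac{v}{2\hat k}\int\frac{e^{-i\theta x}}{x}\,d\sigma(x).
\end{equation}
Abbreviate ${\cal E}={\cal E}(k,0)$. Equation (\ref{mainG}) gives
$\int g_y\,d\sigma=g_y(1)+O({\cal E})$ for $y=0,1,2$. Next we integrate
(\ref{convexG}) over $\omega$, using
$\tilde D_k(0)=\int\tilde G_{kk}\,d\omega/2\pi$, and apply
(\ref{compare}). Since $\int\ell(q)|q|^{-2}d\omega\le A$, this gives
$\int x^{-1}d\sigma=1+O(\beta^4k+{\cal E})$.

The combinations
\begin{equation}
m_1=\frac{g_0}{2}-4g_1+\frac{9g_2}{2}
=\frac{(x^2-1)^2}{x^2(x^2+1)(x^2+2)},\qquad
m_2=\frac1x-2g_1=\frac{(x-1)^2}{x(x^2+1)}
\end{equation}
are non-negative and vanish at $x=1$. Hence
$\int m_1d\sigma\le A{\cal E}$ and
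$\int m_2\,d\sigma\le A(\beta^4k+{\cal E})$. Choose $a_0$ and $a_1$ so
that $a_0g_0+a_1g_1$ has the same value and slope at $x=1$ as
$e^{-i\theta x}/x$. Both coefficients are $O(1+\theta)$, and
\begin{equation}
\left|e^{-i\theta x}/x-a_0g_0-a_1g_1\right|\le A(1+\theta)^2m_1+Am_2 .
\end{equation}
For $1/2\le x\le2$ this is Taylor's theorem, and outside that interval it
holds for each term on the left separately. Integrating against $\sigma$
proves (\ref{mainD}).

\section{Lorentz invariance}

\subsection{The speed of light}

To expand $v$ we need all the moments of $r$. Under the variation of the
noise used for (\ref{variance}), the value $r(s,x)$ changes by at most a
constant. Indeed $|\delta\xi(s,x)|\le(\mathbb E\xi^2)^{1/2}$, while the
kernel of $C$ and $\delta r(s)$ both have bounded norm in the unnormalized
$L^2(X)$. As $r$ has mean zero, Gaussian concentration bounds every
$\|r\|_p$ uniformly. Since $K$ is bounded for every $1<p<\infty$, Taylor's
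theorem in (\ref{fixed}) gives, in each of these norms,
\begin{equation}
r=\xi-\frac{f_4\beta^2}{6}K\xi^3+O(\beta^4),\qquad
b=\frac{f_4\beta^2}{2}r^2+\frac{f_6\beta^4}{24}r^4+O(\beta^6).
\end{equation}
Moreover
\begin{equation}
\Pi=\mathbb Eb-\mathbb E[bKb]+\mathbb E[bKbKb(1+Kb)^{-1}1],
\end{equation}
and the last term is $O(\beta^6)$ by H\"older's inequality. Both
expansions can be iterated to any order, with coefficients and remainders
bounded uniformly in $M$ and $\Theta$. This yields the full asymptotic
series.

The covariance of $\xi$ is $e^{-|s-s'|}C(x-x')$, where $C(x)$ now denotes
the kernel in position space. Let $I_1$ be its value at $x=0$, and let
$I_n=\int_XC(x)^n$ for $n=2,3$. Recalling that $K1=0$, Wick's theorem
gives $\mathbb E[\xi K\xi^3]=\frac32I_1I_2$ and
$\mathbb E[\xi^2K\xi^2]=\frac23I_3$. Therefore
\begin{equation}\label{pi}
\Pi=\frac{f_4I_1}{2}\beta^2+\left(\frac{f_6I_1^2}{8}
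-\frac{f_4^2I_1I_2}{4}-\frac{f_4^2I_3}{6}\right)\beta^4+O(\beta^6).
\end{equation}
As $M,\Theta\to\infty$ the momentum sums for the $I_n$ become integrals,
which can be computed with
$C(j,\tau)=\int_0^{2\pi}\frac{dk}{2\pi}\frac{\hat k}{2}e^{ikj-\hat
k|\tau|}$. One finds $I_1=2/\pi$, $I_2=1/\pi$ and
\begin{equation}
I_3=\int\frac{dk_1dk_2}{(2\pi)^2}\,
\frac{\hat k_1\hat k_2\hat k_3}{4(\hat k_1+\hat k_2+\hat k_3)},
\end{equation}
where $0<k_i<2\pi$ and $k_1+k_2+k_3$ equals $2\pi$ or $4\pi$. The two
cases are exchanged by $k_i\to2\pi-k_i$. In the first, the numbers
$\vartheta_i=k_i/2$ are the angles of a triangle, and the integrand is
\begin{equation}
\frac{\prod_i\sin\vartheta_i}{\sum_i\sin\vartheta_i}
=2\prod_i\sin\frac{\vartheta_i}{2}
=\frac12\Big(\sum_i\cos\vartheta_i-1\Big).
\end{equation}
The average of $\cos\vartheta_1$ is
$2\pi^{-2}\int_0^\pi(\pi-\vartheta)\cos\vartheta\,d\vartheta=4/\pi^2$, so
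$I_3=6/\pi^2-1/2$. Inserting these values in (\ref{pi}) gives
(\ref{mainv}) and completes the proof of the theorem.

For the sine polymerization $f_4=-4$ and $f_6=16$, so that
\begin{equation}\label{sine}
v^2=1-\frac{4}{\pi}\beta^2+\left(\frac43-\frac{16}{\pi^2}\right)\beta^4
+O(\beta^6).
\end{equation}
The $\beta^2$ term is a self-contraction of the vertex, which the normal
ordering in GPR omits. Normal ordering with the bulk contraction
$I_1=2/\pi$ multiplies $\cos2\beta P$ by $\lambda=e^{4\beta^2/\pi}$. The
canonical rescaling $P\to\lambda^{-1/4}P$, $\phi\to\lambda^{1/4}\phi$
turns the resulting Hamiltonian into a constant plus $\lambda^{1/2}$ times
(\ref{H}), with parameter $\lambda^{-1/4}\beta$. The theorem thus covers
it too. Its squared speed is
\begin{equation}
\lambda\,v^2(\lambda^{-1/4}\beta)
=1+\left(\frac43-\frac{16}{\pi^2}\right)\beta^4+O(\beta^6).
\end{equation}
This is the dispersion relation of GPR, with
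$\alpha_2=4/3-16/\pi^2\approx-0.288$. In both cases the residue of the
propagator is renormalized by the same factor as the squared speed.

\subsection{A polymerization that preserves the speed of light}

GPR considered the family
\begin{equation}
F_c(x)=\frac12\left[c\sin x+\frac{1-c}{3}\sin3x\right]^2
=\frac12\sin^2x\left[1+\frac43(c-1)\sin^2x\right]^2 .
\end{equation}
It has $f_4=32c-36$. Their choice $c=9/8$ gives $f_4=0$ and $f_6=-54$, so
without normal ordering it leaves $v^2=1-27\beta^4/\pi^2+O(\beta^6)$.

The same family is enough to remove the effect entirely. For
$1\le c\le5/4$ the functions $F_c$ satisfy our hypotheses, and $a$ and all
the constants can be chosen independently of $c$. At fixed $N$ the
propagator $\tilde G$ is continuous in $c$, because $\tilde H$ has a gap
and changes by a bounded perturbation. The limit (\ref{vlimit}) is uniform
in $c$, so $v$ is continuous in $c$. By (\ref{mainv}), $v<1$ at $c=1$ and
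$v>1$ at $c=5/4$. For each small $\beta$ there is therefore a value $c_*$,
independent of $N$ and of the sector, at which $v=1$. Equation
(\ref{mainv}) first gives $f_4=O(\beta^2)$ at that value, and then
\begin{equation}
c_*=\frac98+\frac{27}{32\pi}\beta^2+O(\beta^4).
\end{equation}

In our range of $N$ we have $\beta^2\ln(2+1/|q|)\le A$. Inverting
(\ref{mainG}) at $c=c_*$ gives
\begin{equation}\label{tuned}
G_{kk}(\omega)^{-1}=\omega^2+k^2-\frac{k^4}{12}
+O\left(k^6+\beta^2|q|^4+\beta^2|q|^2N^{-1/2}\right).
\end{equation}
Recall that $k$ and $\omega$ are the physical momentum and frequency
multiplied by $\epsilon$. Every correction to the Lorentz invariant
propagator is thus suppressed by the lattice spacing, relative either to
the wavelength or to the size of the box. The leading one is of the type
considered by Ho\v{r}ava \cite{horava}. For $|\omega|\le k$ and
$N^{-1/4}\le k\ll1$, equation (\ref{tuned}) fixes its coefficient up to
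$O(\beta^2+k^2)$.

\subsection{Polymerizing the field}

Consider a field $\varphi$ with momentum $\varpi$, on $N$ sites with free
ends, polymerized through its gradient,
\begin{equation}
H_\varphi=\frac12\sum_{j=1}^N\varpi(j)^2
+\frac{1}{\beta^2}\sum_{j=1}^{N-1}
F\big(\beta(\varphi(j+1)-\varphi(j))\big).
\end{equation}
At zero total momentum, the canonical variables
$P(j)=\varphi(j+1)-\varphi(j)$ and $\phi(j)=\sum_{i\le j}\varpi(i)$ turn
this into (\ref{H}). The modes of $\varpi$ are $\hat k\phi_k$. The theorem
then says that $\varpi$ propagates as the momentum of a massless field,
with the same speed $v$.

GPR also used a different polymerization of the field, and found a mass
term for it. Its potential energy per site is
\begin{equation}
-\frac{1}{2\beta^2}\sin\big(\beta(\phi(j+1)+\phi(j-1)-2\phi(j))\big)
\sin(\beta\phi(j)).
\end{equation}
This is not minimized near $\phi=0$. At $\beta\phi(j)=(-1)^j\pi/3$ it
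equals $-3/(8\beta^2)$. A product of wave packets of unit width around
that configuration has energy at most $-3N/(8\beta^2)+A(N+\beta^{-2})$.
Any state supported where all $|\beta\phi(j)|\le1/4$ has energy at least
$-N/(8\beta^2)$. For small $\beta$ and large $N$, the expansion around
zero field is therefore not an expansion around the ground state. We make
no claim about the propagator of that Hamiltonian.

\section{Discussion}

We have shown that the ground state of the polymerized scalar field
propagates long waves as a free massless field does. The polymerization
enters at leading order through the single number $v(\beta)$, which we
computed through order $\beta^4$. The choice of superselection sector
affects the Euclidean propagator only by exponentially small terms.

The shift $v-1$ does not depend on the lattice spacing, and the integrals
$I_n$ that determine it are dominated by momenta near the cutoff. It is an
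instance of the mechanism of Collins et al.\ \cite{collins}, here
established without perturbation theory. Smearing the arguments of the
propagator with the distributions of real clocks and rods multiplies it by
a form factor and leaves $v$ unchanged, in line with Polchinski's comment
\cite{polchinski}. Two fields with different small values of $\beta$ and
the sine polymerization will have different speeds. Choosing $c=c_*$ for
each field makes the speeds agree. This is a tuning and is not protected
by a symmetry, so further interactions would require it to be adjusted.

The result has three limitations. We have not computed numerical values of
$\beta_0$ and $\gamma$. We do not treat $N>e^{\gamma/\beta^2}$, where
tunneling between wells would have to be controlled on all scales,
although a box of $10^{61}$ sites needs only $\beta^2<\gamma/141$.
Finally, (\ref{mainD}) is informative for $k|t|\ll{\cal E}^{-1/2}$. That
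is a large number of periods, but it does not prove that there is an
exactly stable particle.

\section*{Appendix}

We list what has been assumed and the standard results on which the
derivation rests.

a) The geometry is fixed and locally flat, as in section III of GPR. We do
not include back reaction or impose the gravitational constraints.

b) The speed is defined through the convex chain, and so through the
cutoff in $u$. By (\ref{mainG}) at the largest allowed $N$, two admissible
cutoffs give speeds that differ by an amount exponentially small in
$1/\beta^2$. The expansion of $v$ does not depend on the cutoff.

c) The Brascamp--Lieb theorem \cite{bl} is used in the following form. If
the potential of $-\frac12\nabla^2+U$ on $\mathbb R^n$ has Hessian at
least $\mu^2>0$, the ground state is $e^{-\mu|x|^2/2}$ times a log-concave
function. Their variance inequality then shows that the gap is at least
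$\mu$.

d) The Burkholder--Davis--Gundy and Doob inequalities state that, for
$1<p<\infty$, the $L^p$ norm of the final value of a martingale starting
at zero is comparable to the $L^p$ norm of the square root of its
quadratic variation. The constants depend only on $p$, and are bounded on
compact ranges of $p$.

e) The Gaussian Poincar\'e inequality bounds the variance of a function of
white noise by the mean square norm of its gradient. Gaussian
concentration states that a real function whose gradient has norm at most
$l$ differs from its mean by more than $z$ with probability at most
$2e^{-z^2/2l^2}$ \cite{bogachev}.

f) The Powers--St\o rmer inequality \cite{ps} states that, for positive
operators, $\|C_1^{1/2}-C_2^{1/2}\|_{\rm HS}^2$ is at most the trace norm
of $C_1-C_2$.

\end{document}
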